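\documentclass[onecolumn,reprint,nofootinbib,amsmath,amssymb,aps,notitlepage]{revtex4-1}

\usepackage[a4paper, margin=2.50cm]{geometry}
\usepackage{hyperref}

\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\ip}[1]{\langle{#1}\rangle}
\newcommand{\op}[2]{|{#1}\rangle\langle{#2}|}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\eqs}[1]{Eqs.~(\ref{#1})}
\newcommand{\tr}{{\rm tr}}

\begin{document}

\title{The Exact Cost of Information Erasure with Quantised Conserved Quantities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Information can be erased at the expense of any conserved quantity, and the generalised Landauer bound of Barnett and Vaccaro sets a lower limit to that expense. For a quantised variable such as angular momentum, the known protocols do not reach this limit. Here we determine the true minimum. We find the least cost of every change of state of a memory, for a reservoir made of arbitrarily many identical units with any set of conserved quantities. For one bit and a spin reservoir at inverse spin temperature $\gamma$, the least cost is $\hbar[m+(1-\frac12e^{m\gamma\hbar})/(1-e^{-\gamma\hbar})]$, where $m$ is the integer part of $\ln(2)/\gamma\hbar$. This exceeds $\gamma^{-1}\ln 2$ unless $\ln(2)/\gamma\hbar$ is an integer, and it is below the cost of the Vaccaro--Barnett protocol at every spin temperature. A reservoir of $N$ spins approaches the minimum exponentially fast, except at the integer values, where the approach slows to $N^{-1/2}$. We obtain the exact exponent and coefficient. Finally, we derive the resulting limit on spin-heat engines and find all possible probability distributions of the cost.
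\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The idea that a record has a thermodynamic price grew out of attempts to understand Maxwell's demon. Szilard reduced the demon's task to the handling of a single bit \cite{Szilard}. Landauer found that resetting such a bit sends at least $k_BT\ln2$ of heat into the surroundings \cite{Landauer}, and Bennett recognised that this resetting is what protects the second law \cite{Bennett}. Landauer's value is a true minimum, because it can be approached by slowly raising the energy of the unwanted state.

Energy has no special status in Jaynes' formulation of statistical mechanics \cite{Jaynes}, and Vaccaro and Barnett showed that it has none in erasure either \cite{VB,BV}. Suppose that a reservoir is described by conserved quantities $\hat V_k$ with Lagrange multipliers $\lambda_k$. When a bit is erased, the amounts $\Delta Q_k$ that the reservoir absorbs obey
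\begin{align}\label{eq:BV}
  \sum_k\lambda_k\Delta Q_k\ge\ln2\ .
\end{align}
This is the central result of the account of erasure given by Croucher \emph{et al.} \cite{Chapter}. For a reservoir of spins at inverse spin temperature $\gamma$ it reads $\mathcal Q_s\ge\gamma^{-1}\ln2$. Here the \emph{spintherm} $\mathcal Q_s$ is the analogue of heat for angular momentum, and the analogue of work is called \emph{spinlabor} \cite{CBV}.

Angular momentum cannot be raised slowly, however. The Vaccaro--Barnett (VB) protocol raises it in steps of $\hbar$ and dissipates
\begin{align}\label{eq:VBcost}
  \mathcal Q_s^{\rm VB}=\hbar\sum_{n=0}^\infty\frac1{1+e^{n\gamma\hbar}}\ ,
\end{align}
which is always more than the bound \cite{VB}. Lostaglio, Jennings and Rudolph discussed this effect of discreteness \cite{LJR}, and Croucher and Vaccaro analysed variants of the protocol and its use with finite reservoirs \cite{CV1,CV2}. These studies concern one family of protocols, and so they leave open whether the protocol or the bound is at fault. General treatments of several conserved quantities \cite{Guryanova,YH} do not settle the matter. Guryanova \emph{et al.} showed that the generalised second law can be saturated using identical reservoir particles, but they had to exclude certain rationally related level spacings \cite{Guryanova}. In a spin reservoir all the spacings are rationally related.

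A separate line of work has sharpened Landauer's bound for finite reservoirs. The corrections of Reeb and Wolf \cite{RW} and of Timpanaro, Santos and Landi \cite{TSL} disappear when the reservoir is enlarged at fixed temperature. The same is true of the correction $1/(3N)$ found by Lipka-Bartosik and Perarnau-Llobet for $N$ non-interacting qubits \cite{LP}. It is also known that, for a given finite reservoir, the most reliable erasure is performed by sorting the eigenvalues of the joint state. Allahverdyan \emph{et al.} \cite{AHJM} and Mohammady, Mohseni and Omar \cite{MMO} studied this operation for ladder and spin reservoirs, and found that a particular reservoir may be unable to reach Landauer's value.

In this paper we close the gap between \eqs{eq:BV} and \eqref{eq:VBcost}. We show that erasing a bit with a spin reservoir of any size and composition requires
\begin{align}\label{eq:main}
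  \mathcal Q_s\ge\hbar\left[m+\frac{1-\frac12e^{m\gamma\hbar}}{1-e^{-\gamma\hbar}}\right] ,\qquad
  m=\left\lfloor\frac{\ln2}{\gamma\hbar}\right\rfloor ,
\end{align}
and that a large reservoir of spin-$\frac12$ particles attains this value. It is a special case of a result that covers arbitrary memory states and arbitrary conserved quantities, commuting or not.

The general result is derived in Section~\ref{sec:general}. We apply it to spins in Section~\ref{sec:spins}, where we also find how quickly a finite reservoir approaches the minimum. Sections~\ref{sec:engines} and \ref{sec:fluct} treat heat engines and fluctuations, and Section~\ref{sec:discussion} discusses the scope of the results.

\section{The general cost of information erasure}\label{sec:general}

We begin by fixing what counts as a protocol and what counts as its cost. The reservoir has finite but arbitrary dimension and starts in the state
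\begin{align}
  \hat\tau=e^{-\hat K}/\tr\, e^{-\hat K}\ ,\qquad \hat K=\sum_k\lambda_k\hat V_k\ ,
\end{align}
where the $\hat V_k$ need not commute. We write $\ket r$ for the eigenstates of $\hat K$, and $\kappa_r$ and $\tau_r$ for the eigenvalues of $\hat K$ and $\hat\tau$. We say that the reservoir has \emph{spacing} $a>0$ if every difference $\kappa_{r'}-\kappa_r$ is an integer multiple of $a$. The value $a=0$ will mean that no such condition is imposed.

The memory is also finite dimensional, and any ancillas are counted as part of it. It is initially uncorrelated with the reservoir, and its state $\hat\rho$ has nonzero eigenvalues $p_1,\ldots,p_d$. A \emph{protocol} is any quantum channel $\mathcal E$ on the memory and reservoir that preserves the identity operator. This includes all unitary operations and their mixtures, and thus the controlled-not and equilibration steps of the VB protocol. An external agent supplies each type of work. The \emph{cost} of the protocol is the left side of \eq{eq:BV},
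\begin{align}
  \mathcal C=\sum_k\lambda_k\Delta Q_k=\Delta\ip{\hat K}\ .
\end{align}
The final state of the memory is $\hat\rho'$, with eigenvalues $p'_j$, and $S(p)$ denotes the Shannon entropy. A finite reservoir cannot make a mixed state exactly pure \cite{RW}, so complete erasure always refers to the limit of a sequence of protocols whose error tends to zero.

Let $\ket i$ and $\ket{j}'$ be complete eigenbases of $\hat\rho$ and $\hat\rho'$. Let $B(j,r'|i,r)$ be the probability that $\mathcal E$ takes $\ket i\ket r$ to $\ket j'\ket{r'}$. The matrix $B$ is doubly stochastic, because $\mathcal E$ preserves both the trace and the identity. Given $i$, the probability that the memory ends in $j$ while $\hat K$ increases by $x$ is
\begin{align}
  T(j,x|i)=\sum_{r,r':\ \kappa_{r'}-\kappa_r=x}\tau_r\,B(j,r'|i,r)\ .
\end{align}
In terms of these probabilities, $p'_j=\sum_{i,x}p_iT(j,x|i)$ and $\mathcal C=\sum_{i,j,x}p_iT(j,x|i)\,x$. Since $\tau_re^{-x}=\tau_{r'}$, we have for every $j$
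\begin{align}\label{eq:constraint}
  \sum_{i=1}^d\sum_xT(j,x|i)\,e^{-x}=\sum_{r'}\tau_{r'}\sum_{i=1}^d\sum_rB(j,r'|i,r)\le1\ .
\end{align}
This is a form of the Gibbs-stochastic condition of Alhambra \emph{et al.} \cite{AMOP}. Applying Jensen's inequality to it leads to \eq{eq:BV}, but doing so ignores the fact that $x$ is a multiple of $a$.

To make use of that fact, put $x=an$ and $q=e^{-a}$, and consider the function
\begin{align}
  h(n)=n-\frac{1-q^n}{1-q}\ .
\end{align}
It is strictly convex and vanishes at $n=0$ and $n=1$, so it is positive at every other integer. Take any weights $\mu(n)\ge0$ on the integers, and let $t=\sum_n\mu(n)$ and $w=\sum_n\mu(n)q^n$. For every integer $m$,
\begin{align}\label{eq:chord}
  \sum_nn\,\mu(n)=mt+\frac{t-q^{-m}w}{1-q}+\sum_n\mu(n)\,h(n-m)\ .
\end{align}
The last sum is non-negative, and therefore
\begin{align}\label{eq:F}
  a\sum_nn\,\mu(n)\ge F_a(t,w)\equiv a\sup_{m\in\mathbb Z}\left[mt+\frac{t-q^{-m}w}{1-q}\right] .
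\end{align}
For $t,w>0$, choose $m=\lfloor a^{-1}\ln(t/w)\rfloor$. Then $q^{m+1}<w/t\le q^m$, so the given values of $t$ and $w$ can be produced by weights on the two points $m$ and $m+1$. For these weights the last sum in \eq{eq:chord} vanishes. Hence this $m$ attains the supremum, the two-point weights give equality in \eq{eq:F}, and
\begin{align}\label{eq:Fchi}
  F_a(t,w)=t\ln(t/w)+t\,\chi_a\big(\ln(t/w)\big)\ ,
\end{align}
where $\chi_a$ is the continuous function of period $a$ defined by
\begin{align}\label{eq:chi}
  \chi_a(y)=a\,\frac{1-e^{-y}}{1-e^{-a}}-y\qquad\text{for }0\le y\le a\ .
\end{align}
This function is the penalty for quantisation. It is zero at multiples of $a$ and positive elsewhere. It also satisfies $\chi_a\le a^2/8$.\footnote{Let $X$ take the values $0$ and $a$, with $\ip{e^{-X}}=e^{-y}$. Then $\chi_a(y)=\ln\ip{e^{-(X-\ip X)}}$, which is at most $a^2/8$ by Hoeffding's lemma \cite{Hoeffding}.}

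For $a=0$ we define $F_0$ by \eq{eq:Fchi} with $\chi_0=0$, and Jensen's inequality takes the place of \eq{eq:F}. In all cases $F_a(0,w)=0$, and $F_a(t,0)=\infty$ for $t>0$. Moreover, $F_a$ is convex, lower semicontinuous and non-increasing in $w$. For $a>0$ these properties can be read from \eq{eq:F}, and for $a=0$ they are standard.

We now apply \eq{eq:F} to each pair $i,j$, with $t_{ij}=\sum_xT(j,x|i)$ and $w_{ij}=\sum_xT(j,x|i)e^{-x}$. This gives
\begin{align}\label{eq:Ca}
  \mathcal C\ge C_a(p,p')\equiv\min_{t,w}\sum_{i,j}p_i\,F_a(t_{ij},w_{ij})\ ,
\end{align}
where $i$ runs from $1$ to $d$ and the minimum is over non-negative numbers obeying
\begin{align}\label{eq:feasible}
  \sum_jt_{ij}=1\ ,\qquad\sum_ip_it_{ij}=p'_j\ ,\qquad\sum_iw_{ij}\le1\ .
\end{align}
The reservoir enters this convex problem only through $a$. The variables range over a compact set and $F_a$ is lower semicontinuous. The minimum therefore exists and is lower semicontinuous in $p'$, so the bound also holds in the limit for any sequence of protocols whose final states tend to $\hat\rho'$.

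The problem has a closed solution in the case of most interest, $p_i=1/d$. Convexity and monotonicity give $\sum_id^{-1}F_a(t_{ij},w_{ij})\ge F_a(p'_j,1/d)$, with equality for $t_{ij}=p'_j$ and $w_{ij}=1/d$. Thus
\begin{align}\label{eq:uniform}
  C_a=\ln d-S(p')+\sum_jp'_j\,\chi_a\big(\ln(dp'_j)\big)\qquad\text{for }p_i=1/d\ .
\end{align}

Next we show that the bound can be reached. Let the reservoir consist of $N$ identical units, with $\hat K$ a sum of single-unit terms whose eigenvalues $e_1,\ldots,e_g$ are not all equal. The integer combinations of the differences $e_l-e_{l'}$ form a subgroup $\Gamma$ of the real line. Either $\Gamma=a\mathbb Z$ for some $a>0$, or $\Gamma$ is dense, in which case we set $a=0$. We call this value of $a$ the spacing of the unit.

Take a minimiser of \eq{eq:Ca} and a small $\eta>0$. For each pair with $t_{ij}>0$ we define target probabilities $T(j,x|i)$ as follows. If $a>0$, we use the two-point weights found above and then move a fraction $\eta$ of each weight from $x$ to $x+a$. If $a=0$, we place the weight $t_{ij}$ at a point of $\Gamma$ that exceeds $\ln(t_{ij}/w_{ij})$ by a positive amount less than $\eta$. In both cases $T$ is supported on finitely many $x\in\Gamma$, it produces $p'$, and its mean value of $x$ is $C_a+O(\eta)$. It also satisfies \eq{eq:constraint} with \emph{strict} inequality for every $j$.

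Any such $T$ can be realised by permuting basis states. We use the method of types \cite{CT}, which was applied to thermal reservoirs in Ref.~\cite{BHORS}. Group the product eigenstates of the reservoir by their occupation numbers $\mathbf N=(N_1,\ldots,N_g)$. Each class has $\Omega(\mathbf N)=N!/\prod_lN_l!$ members. Let $\theta_l\propto e^{-e_l}$ be the single-unit probabilities, and call $\mathbf N$ typical if $|N_l-N\theta_l|\le N^{2/3}$ for all $l$. By Hoeffding's inequality \cite{Hoeffding}, the atypical classes have total probability at most $2g\exp(-2N^{1/3})$. For each $x$ in the support of $T$, fix an integer vector $\mathbf v_x$ with $\sum_lv_{x,l}=0$ and $\sum_lv_{x,l}e_l=x$. Uniformly over typical classes, $\Omega(\mathbf N)\to\infty$ and
\begin{align}
  \frac{\Omega(\mathbf N+\mathbf v_x)}{\Omega(\mathbf N)}=[1+o(1)]\prod_l(N\theta_l)^{-v_{x,l}}=[1+o(1)]\,e^x\ .
\end{align}
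For each $i\le d$ and each typical $\mathbf N$, divide the joint states of the class $(i,\mathbf N)$ into groups labelled by $(j,x)$, with sizes within one of $T(j,x|i)\Omega(\mathbf N)$. Assign the group $(j,x)$ to the class $(j,\mathbf N+\mathbf v_x)$. A class $(j,\mathbf N')$ then receives at most
\begin{align}
  \Omega(\mathbf N')\Big[\sum_{i,x}T(j,x|i)\,e^{-x}+o(1)\Big]
\end{align}
states. Because \eq{eq:constraint} is strict, this is fewer than the class contains once $N$ is large. The assignment can therefore be made one-to-one, and then completed in any way to a bijection from the basis $\ket i\ket r$ to the basis $\ket j'\ket{r'}$.

This bijection defines a unitary protocol. It leaves the memory diagonal in the basis $\ket j'$, and its transition probabilities tend to $T$. The atypical states change $\hat K$ by at most $O(N)$, so their contribution to the mean cost vanishes. Letting $\eta$ tend to zero sufficiently slowly with $N$ completes the proof of our main result:
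\begin{quotation}
\noindent\textbf{Least cost of a change of state:} \it
with any reservoir of spacing $a$, every protocol that takes $\hat\rho$ to $\hat\rho'$ has $\sum_k\lambda_k\Delta Q_k\ge C_a(p,p')$. With $N$ identical units of spacing $a$, there are unitary protocols whose final state tends to $\hat\rho'$ and whose cost tends to $C_a(p,p')$ as $N\to\infty$. In particular, the sharp form of \eq{eq:BV} is
\begin{align}\label{eq:sharp}
  \sum_k\lambda_k\Delta Q_k\ge\ln2+\chi_a(\ln2)\ .
\end{align}
\end{quotation}

This result tells us exactly which changes can be made reversibly. Writing $P_{ij}=p_it_{ij}$ and using \eq{eq:Fchi}, we find
\begin{align}
  \sum_{i,j}p_iF_a(t_{ij},w_{ij})=S(p)-S(p')+\sum_{i,j}P_{ij}\ln\frac{P_{ij}}{p'_jw_{ij}}+\sum_{i,j}P_{ij}\,\chi_a\Big(\ln\frac{t_{ij}}{w_{ij}}\Big)\ .
\end{align}
Since $\sum_{i,j}p'_jw_{ij}\le1$, the first sum on the right is non-negative, and it vanishes exactly when $P_{ij}=p'_jw_{ij}$. For $a=0$ this gives $C_0=S(p)-S(p')$, in agreement with Guryanova \emph{et al.} \cite{Guryanova}. For $a>0$ the second sum must vanish as well, which requires $\ln p'_j-\ln p_i\in a\mathbb Z$ whenever $P_{ij}>0$. Thus $C_a=S(p)-S(p')$ if and only if the surprisals $-\ln p_i$ and $-\ln p'_j$, weighted by $p_i$ and $p'_j$, have the same distribution modulo $a$.\footnote{An invariant of this kind is known in operator algebra, where it classifies the states of a type III$_\lambda$ factor up to approximate unitary equivalence \cite{HS}. For complete erasure, \eq{eq:constraint} is an averaged Kraft inequality with the non-integer base $e^a$, and our criterion parallels the condition for a code to have no redundancy \cite{CT}.} Complete erasure is reversible only when every $p_i$ is an integer power of $e^{-a}$.

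The penalty does not depend on the spacing being exact. For an arbitrary reservoir, the entropy production $\Sigma=\mathcal C-S(p)+S(p')$ equals the relative entropy between the probability distributions $p_i\tau_rB$ and $p'_j\tau_{r'}B$ on the labels $(i,r,j,r')$, where $i$ now runs over the complete basis. Let $z=1+{\rm i}\omega$ with $\omega$ real. For $u,v\ge0$ we have $|u^z-v^z|\le|z||u-v|$. The double stochasticity of $B$ and Pinsker's inequality \cite{CT} then give
\begin{align}
  \big|\tr\,\hat\tau^z\,(\tr\,\hat\rho^z-\tr\,\hat\rho'^z)\big|
  =\Big|\sum B\,\big[(p_i\tau_r)^z-(p'_j\tau_{r'})^z\big]\Big|
  \le|z|\sum B\,|p_i\tau_r-p'_j\tau_{r'}|\le|z|\sqrt{2\Sigma}\ .
\end{align}
Hence, for every reservoir and every $\omega$,
\begin{align}\label{eq:formfactor}
  \Sigma\ge\frac{\big|\tr\,\hat\rho^{1+{\rm i}\omega}-\tr\,\hat\rho'^{\,1+{\rm i}\omega}\big|^2}{2(1+\omega^2)}\,\big|\ip{e^{-{\rm i}\omega\hat K}}\big|^2\ ,
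\end{align}
where the average is taken in $\hat\tau$.

For example, let $\hat K=\gamma\hat J_z+\beta\hat H$, where $\hat H$ commutes with $\hat J_z$, lifts the energy degeneracy of the spins, and has variance at most $\Delta^2$. Put $a=\gamma\hbar$ and $\omega=2\pi/a$. The term in $\hat J_z$ contributes only a phase, so $|\ip{e^{-{\rm i}\omega\hat K}}|\ge1-\omega^2\beta^2\Delta^2/2$. Complete erasure of a bit then has
\begin{align}
  \mathcal C\ge\ln2+\frac{2a^2\sin^2(\pi a^{-1}\ln2)}{a^2+4\pi^2}\left[1-\frac{2\pi^2\beta^2\Delta^2}{a^2}\right]_+^2 ,
\end{align}
where $[y]_+=\max(y,0)$. Although this estimate is not sharp, it shows that the penalty persists until the spread of $\beta\hat H$ over the whole reservoir becomes comparable with $\gamma\hbar$.

\section{Erasure of information using a spin reservoir}\label{sec:spins}

An energy-degenerate spin reservoir has $\hat K=\gamma\hat J_z$, where we take $\gamma>0$. It has spacing $a=\gamma\hbar$ whatever the number and sizes of its spins, and this is also the spacing of a spin-$\frac12$ unit. By \eqs{eq:F} and \eqref{eq:uniform}, the least spintherm needed to erase a maximally mixed memory of $d\ge2$ levels is $\hbar n_*$, where
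\begin{align}\label{eq:nstar}
  n_*=\frac{\ln d+\chi_a(\ln d)}a=n_{\lfloor a^{-1}\ln d\rfloor}\ ,\qquad n_m\equiv m+\frac{1-q^{-m}/d}{1-q}\ .
\end{align}
For $d=2$ this is \eq{eq:main}. For a spin-$\frac12$ memory, the first law \cite{Chapter} gives the least spinlabor as $\hbar(n_*-\frac12)$ if the reset state is spin down, and $\hbar(n_*+\frac12)$ if it is spin up.\footnote{The optimal protocols permute eigenstates of $\hat J_z$, so they can be made to conserve angular momentum exactly. One adds a rotor whose angular momentum is shifted by the opposite amount in each transition. The resulting unitary commutes with shifts of the rotor, which is the usual condition that prevents a work source from serving as an entropy sink \cite{Guryanova}.} We call the spin temperature \emph{resonant} if $a^{-1}\ln d$ is an integer. Only then is the value $\gamma^{-1}\ln d$ attainable.

Borrowing pure ancillas, as the VB protocol does, cannot lower the cost. Equation~\eqref{eq:uniform} holds for any dimension of the memory--ancilla system, and it is at least $\ln d-S(p')+p'_0\chi_a(\ln(dp'_0))$, where $p'_0$ is the largest eigenvalue. This tends to $an_*$ whenever the entropy left in the memory and ancillas tends to zero.

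We can now compare the minimum for one bit with \eq{eq:VBcost}. The summand there is a convex function of $n\ge0$, so the trapezoidal rule overestimates its integral. Together with $\chi_a\le a^2/8$, this gives
\begin{align}
  \frac{\mathcal Q_s^{\rm VB}}\hbar\ge\frac{\ln2}a+\frac14\ ,\qquad n_*\le\frac{\ln2}a+\frac a8\ .
\end{align}
The minimum is therefore smaller than the VB cost for $a<2$. For $a\ge\ln2$ we have $n_*=\frac12\sum_{n\ge0}q^n$, which is smaller than $\sum_{n\ge0}q^n/(1+q^n)$. The VB protocol is thus never optimal. At high spin temperature it exceeds $\gamma^{-1}\ln2$ by at least $\hbar/4$, while the necessary excess tends to zero. In the opposite limit $n_*\to\frac12$, which is the cost of the fixed-point erasure of a first bit with fully polarised nuclei \cite{Chapter,Wright}. Table~\ref{tab:costs} gives some intermediate values.

\begin{table}[htb]
\caption{\label{tab:costs}Spintherm for one bit in units of $\hbar$, evaluated from the formulas in the text. Here $\alpha=q/(1+q)$ is the probability that a reservoir spin is up.}
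\begin{ruledtabular}
\begin{tabular}{cccc}
$\alpha$ & earlier bound, \eq{eq:BV} & exact minimum, \eq{eq:main} & VB protocol, \eq{eq:VBcost}\\
\hline
$2/5$ & $1.71$ & $7/4$ & $1.97$\\
$1/3$ & $1$ & $1$ & $1.26$\\
$1/5$ & $1/2$ & $2/3$ & $0.78$
\end{tabular}
\end{ruledtabular}
\end{table}

We turn to the question of how many spins are needed. Take $N$ spin-$\frac12$ particles, each of which is up with probability $\alpha=q/(1+q)<\frac12$. Number their product states $r=0,\ldots,2^N-1$ so that the number $u(r)$ of up spins never decreases. With the memory states labelled $b=0,\ldots,d-1$, the sorting operation of Refs.~\cite{AHJM,MMO} is
\begin{align}\label{eq:sort}
  \ket b\ket r\mapsto\ket{\lfloor R/2^N\rfloor}\ket{R\bmod2^N}\ ,\qquad R=dr+b\ .
\end{align}
It appends the content of the memory to $r$ as a last digit. The $2^N$ most probable joint states end with the memory in $\ket0$, so the error probability $\epsilon_N$ is the least possible. Let $\mathcal Q_N$ be the least spintherm of any protocol with this error.

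Set $u(R)=N+1$ for $R\ge2^N$, and define $\nu_N=\ip{u(R)}-N\alpha$. Consider the observable that counts the up spins of the reservoir if the memory is in $\ket0$, and equals $N+1$ otherwise. Its eigenvalues in increasing order are the $u(R)$, while the initial probabilities decrease with $R$. By Birkhoff's theorem and the rearrangement inequality, no doubly stochastic matrix can bring its mean below $\ip{u(R)}$. Every protocol with error $\epsilon$ therefore has $\mathcal Q_s/\hbar\ge\nu_N-(N+1)\epsilon$, whereas \eq{eq:sort} has $\mathcal Q_s/\hbar\le\nu_N$. In particular,
\begin{align}\label{eq:sandwich}
  \nu_N-(N+1)\epsilon_N\le\mathcal Q_N/\hbar\le\nu_N\ .
\end{align}

To evaluate $\nu_N$, let $G_j=\sum_{u\le j}\binom Nu$, so that $G_j=0$ for $j<0$ and $G_j=2^N$ for $j\ge N$. Define
\begin{align}
  \pi_j=\frac{(1-q)q^j}{(1+q)^N}\,G_j\ ,\qquad
  Y_{jl}=\frac{(1-q)q^j}{(1+q)^N}\Big(G_j-\frac{G_l}d\Big)=\pi_j-\frac{q^{j-l}}d\,\pi_l\ .
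\end{align}
Here $\pi_j$ is the distribution of the sum of the binomial variable $u$ and an independent geometric variable with ratio $q$. The state of the reservoir is a mixture, with weights $\pi_j$, of uniform distributions on $0\le r<G_j$. Given $j$, the number $R$ is uniform on $0\le R<dG_j$. Since $u(R)>l$ exactly when $R\ge G_l$, for $0\le l\le N$, we obtain
\begin{align}\label{eq:uR}
  \ip{u(R)}=\sum_j\sum_{l=0}^N[Y_{jl}]_+\ .
\end{align}
On the other hand, summing a geometric series shows that, for any integer $m\ge0$,
\begin{align}\label{eq:linear}
  \sum_{j\ge-m}\ \sum_{l=0}^{j+m}Y_{jl}=\Big(N\alpha+\frac q{1-q}+m+1\Big)-\frac{q^{-m}}{d(1-q)}=N\alpha+n_m\ .
\end{align}
Subtracting \eq{eq:linear} from \eq{eq:uR} gives, for $N\ge2m$,
\begin{align}\label{eq:excess}
  \nu_N-n_m=\sum_{-m\le j\le N/2}\Big(\sum_{l=0}^{j+m}[-Y_{jl}]_++\sum_{l=j+m+1}^N[Y_{jl}]_+\Big)+\delta_N\ ,
\end{align}
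where $\delta_N$ collects the terms with $j>N/2$.

The sizes of these terms are governed by the relative entropy
\begin{align}
  I(y)=y\ln\frac y\alpha+(1-y)\ln\frac{1-y}{1-\alpha}\ .
\end{align}
For $0\le j\le N/2$, the standard entropy bounds on binomial coefficients and their partial sums give
\begin{align}\label{eq:LD}
  \frac{1-q}{N+1}\,e^{-NI(j/N)}\le\pi_j\le e^{-NI(j/N)}\ .
\end{align}
For $j>N/2$ we have $2^{N-1}\le G_j\le2^N$, and hence $0\le Y_{jl}\le\pi_j\le q^{j-N/2}e^{-NI(1/2)}$. Furthermore, an error can occur only if $dG_j>2^N$, and by Hoeffding's inequality this requires $j\ge N/2-\sqrt{(N/2)\ln d}$. It follows that
\begin{align}\label{eq:small}
  |\delta_N|+(N+1)\epsilon_N\le e^{-NI(1/2)+o(N)}\ .
\end{align}

The signs of the terms are governed by the ratios $G_{j+s}/G_j$ for fixed $s\ge1$. The sequence $\pi_j$ is log-concave, being a convolution of log-concave sequences, so each ratio is non-increasing in $j\ge0$. If $j/N\to y\in(0,\frac12)$, then $G_j/\binom Nj\to(1-y)/(1-2y)$ by dominated convergence, and so $G_{j+s}/G_j\to[(1-y)/y]^s$. This limit equals $d$ when $y$ takes the value
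\begin{align}
  \alpha_s=\frac1{1+d^{1/s}}\ ,
\end{align}
which is the value of $\alpha$ at the $s$-th resonance. For each small $\eta>0$ there is therefore a $c>0$ such that, for large $N$,
\begin{align}\label{eq:signs}
  Y_{j,j+s}\le-c\,\pi_j\ \ \text{if }j\le(\alpha_s-\eta)N\ ,\qquad
  Y_{j,j+s}\ge c\,\pi_j\ \ \text{if }j\ge(\alpha_s+\eta)N\ .
\end{align}
Note also that $Y_{jl}$ is non-increasing in $l$, and non-negative for $l\le j$.

Suppose first that the spin temperature is not resonant, and take $m=\lfloor a^{-1}\ln d\rfloor$. Then $\alpha<\alpha_{m+1}$, and $\alpha>\alpha_m$ if $m\ge1$. The first inner sum in \eq{eq:excess} vanishes if $m=0$. Otherwise its nonzero terms have $j<(\alpha_m+\eta)N$ and $j<l\le j+m$, and each is at most $\pi_l$ because $q^{-m}\le d$. The nonzero terms of the second inner sum have $j>(\alpha_{m+1}-\eta)N$, and each is at most $\pi_j$. There are $O(N^2)$ terms in all. Conversely, by \eq{eq:signs}, the first sum contains a term of size at least $c\pi_j$ at $j=\lfloor(\alpha_m-\eta)N\rfloor$ when $m\ge1$, and the second contains one at $j=\lceil(\alpha_{m+1}+\eta)N\rceil$. We insert \eq{eq:LD} and let $\eta\to0$. The quantities in \eq{eq:small} are negligible because $I(\alpha_{m+1})<I(\frac12)$, and we find
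\begin{align}\label{eq:exponential}
  \mathcal Q_N/\hbar=n_*+e^{-NI_*+o(N)}\ ,\qquad
  I_*=\begin{cases}\min\{I(\alpha_m),I(\alpha_{m+1})\}&\text{if }m\ge1\ ,\\ I(\alpha_1)&\text{if }m=0\ .\end{cases}
\end{align}

Now suppose that the spin temperature is at or near a resonance. Fix an integer $m\ge1$ and a real number $\xi$, and put
\begin{align}\label{eq:window}
  a=\frac{\ln d}m+\frac\xi\sigma\ ,\qquad\sigma=\sqrt{N\alpha_m(1-\alpha_m)}\ .
\end{align}
Then $\alpha\to\alpha_m$. The signs of the $Y_{jl}$ do not depend on $\alpha$. The terms in \eq{eq:excess} with $l\ne j+m$ are therefore exponentially small, by the preceding argument with $s=m+1$ and, if $m\ge2$, with $s=m-1$. What remains is $\sum_j[\zeta\pi_{j+m}-\pi_j]_+$, where $\zeta=q^{-m}/d=e^{m\xi/\sigma}$. By log-concavity, the expression in brackets changes sign only once, from positive to negative. The sum is thus the largest of its partial sums:
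\begin{align}
  \sum_j[\zeta\pi_{j+m}-\pi_j]_+=\max_J\Big\{(\zeta-1)\sum_{j\le J+m}\pi_j+\sum_{j=J+1}^{J+m}\pi_j\Big\}\ .
\end{align}
Let $\Phi$ be the standard normal distribution function, and let $y=(J-N\alpha)/\sigma$. The local and integral de Moivre--Laplace theorems give $\sigma\pi_J=\Phi'(y)+o(1)$ and $\sum_{j\le J}\pi_j=\Phi(y)+o(1)$, uniformly in $J$. The added geometric variable does not affect these limits, since its mean stays bounded. The quantity in braces is therefore $(m/\sigma)[\xi\Phi(y)+\Phi'(y)+o(1)]$, and its leading term is greatest at $y=\xi$. Finally, for large $N$ we have $n_*=n_m$ if $\xi\le0$, and $n_*=n_{m-1}=n_m+\zeta-1$ if $\xi>0$. Both cases are contained in
\begin{align}\label{eq:resonant}
  \mathcal Q_N/\hbar=n_*+\frac m\sigma\left[\frac{e^{-\xi^2/2}}{\sqrt{2\pi}}-|\xi|\,\Phi(-|\xi|)+o(1)\right] .
\end{align}
We have shown the following:
\begin{quotation}
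\noindent\textbf{Least cost with a finite spin reservoir:} \it
away from resonance, the least spintherm for the most reliable erasure with $N$ spins approaches $\hbar n_*$ exponentially, with the exponent in \eq{eq:exponential}. At the $m$-th resonance it exceeds $\hbar n_*$ by an amount asymptotic to $m\hbar/\sqrt{2\pi N\alpha(1-\alpha)}$. Within the window \eqref{eq:window} it follows \eq{eq:resonant}.
\end{quotation}
The inequality preceding \eq{eq:sandwich} shows that these conclusions are unchanged if a larger error $\epsilon$ is allowed, provided $N\epsilon$ is negligible compared with the excess.

For one bit and $\alpha=\frac13$, for instance, $\mathcal Q_N/\hbar-1$ is asymptotic to $3/(2\sqrt{\pi N})$. The entropy production $\gamma\mathcal Q_N-\ln2$ of identical spins thus falls as $N^{-1/2}$ at resonance and tends to a positive constant elsewhere. At no fixed spin temperature does it have the $1/N$ decay that is available to non-interacting qubits with individually chosen gaps \cite{LP}.

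\section{Consequences for heat engines}\label{sec:engines}

A spin-heat engine turns heat from a single thermal reservoir into work, and removes the resulting entropy by dissipating spinlabor in a spin reservoir \cite{Chapter}. Designs have been proposed for quantum dots \cite{Wright} and trapped ions \cite{Ions}. Consider a cycle of two strokes, each of which uses a reservoir that starts in equilibrium. A thermal reservoir at inverse temperature $\beta$ takes the working fluid from $\hat\rho'$ to a state $\hat\rho$ of higher entropy, and the spin reservoir takes it back. The first reservoir exchanges only energy and the second only angular momentum. Over a cycle, the work output $W$ then equals the heat absorbed, and the spinlabor $\mathcal L_s$ equals the spintherm.

Applying Section~\ref{sec:general} to the two strokes gives $\beta W\le S(p)-S(p')$ and $\gamma\mathcal L_s\ge C_a(p,p')$. Hence
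\begin{align}\label{eq:engine}
  \frac{\beta W}{\gamma\mathcal L_s}\le\frac{S(p)-S(p')}{C_a(p,p')}\ .
\end{align}
This limit is approached with large reservoirs if the thermal units have spacing zero. The generalised second law would give unity on the right side. For a Szilard cycle, in which a bit is fully randomised and fully erased, the actual limit is $\ln2/[\ln2+\chi_a(\ln2)]$, which is $\frac34$ at $\alpha=\frac15$. For $\gamma\hbar\ge\ln2$ it can be written
\begin{align}
  \frac W{\mathcal L_s}\le\frac{2\ln2}{\beta\hbar}\,\big(1-e^{-\gamma\hbar}\big)\ .
\end{align}
The work obtained per unit of spinlabor saturates as the reservoir is polarised, although \eq{eq:BV} would allow it to grow without limit.

Part of this loss can be recovered if the spin reservoir is isolated between cycles and not allowed to relax. Apply \eq{eq:sort} with $d=2$ to $M$ independent random bits in succession. The label $r$ becomes $2^Mr+b$ modulo $2^N$, where $b$ is the integer whose binary digits are the erased bits. For the reservoir this is the same operation as \eq{eq:sort} with $d=2^M$, and all the erasures succeed when $2^Mr+b<2^N$. As $N\to\infty$ at fixed $M$, the total spintherm is therefore given by
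\begin{align}
  \gamma\mathcal Q_s=M\ln2+\chi_a(M\ln2)\ .
\end{align}
This is the least cost of erasing all $M$ bits jointly, and it is reached here one bit at a time with a single fixed unitary. The total penalty never exceeds $a^2/8$, which explains why quantisation does not appear in rates per bit \cite{BHORS}. At $\alpha=\frac15$ successive bits cost $2\hbar/3$ and $\hbar/3$ alternately. The second figure is below $\gamma^{-1}\ln2=\hbar/2$ because the first erasure has left the reservoir out of equilibrium.

\section{Fluctuations}\label{sec:fluct}

The costs considered so far are averages. In a single run the angular momentum of the reservoir changes by $n\hbar$, where $n$ is a random integer. Croucher, Bedkihal and Vaccaro derived a Jarzynski-like equality and exponential tail bounds for the spinlabor of the VB protocol \cite{CBV,Chapter}. The construction of Section~\ref{sec:general} allows us to describe the fluctuations of all protocols at once. We work with the spintherm, which for a spin-$\frac12$ memory differs from the spinlabor by at most $\hbar$ in each run.

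Consider a sequence of protocols that erases a maximally mixed memory of $d$ levels, and suppose that the distribution of $n$ tends to $P(n)$. Let $j=0$ label the eigenvalue $p'_0$ that tends to one. Then $d^{-1}\sum_iT(0,an|i)$ also tends to $P(n)$, and \eq{eq:constraint} together with Fatou's lemma gives
\begin{align}\label{eq:jarz}
  \sum_nP(n)\,e^{-n\gamma\hbar}\le\frac1d\ .
\end{align}
Conversely, let $P$ be any probability distribution on the integers that obeys this inequality. Keep the weights $(1-\eta)P(n)$ for $|n|\le1/\eta$, and place the remaining probability at one integer $n'$ with $q^{n'}<\eta/d$. Use the result as $T(0,an|i)$ for every $i$. This choice has finite support and satisfies \eq{eq:constraint} strictly, so spin-$\frac12$ particles realise it as $N\to\infty$. Letting $\eta\to0$ yields:
\begin{quotation}
\noindent\textbf{Possible distributions of the cost:} \it
a probability distribution on the integer multiples of $\hbar$ is the limiting spintherm distribution of complete erasure if and only if it satisfies \eq{eq:jarz}.
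\end{quotation}

It follows that the probability of paying no more than $l\hbar$ obeys
\begin{align}
  P(n\le l)\le\min\big\{1,\,e^{l\gamma\hbar}/d\big\}\ .
\end{align}
No smaller bound holds for all protocols. Any smaller probability can be placed at the integer $n=l$, with the remainder at a sufficiently large $n$. Tighter tail estimates, such as the semi-analytic one in Refs.~\cite{CBV,Chapter}, must therefore depend on the protocol. It also follows that the least cost of erasure without any fluctuation is $\hbar\lceil a^{-1}\ln d\rceil$.

The cheapest protocols fluctuate very little. Take $m=\lfloor a^{-1}\ln d\rfloor$ and suppose that $P$ has mean $n_*+\delta$. Equations~\eqref{eq:chord} and \eqref{eq:jarz} give $\ip{h(n-m)}\le\delta$. For $s\ge1$ we have $h(-s)=\sum_{l=1}^s(q^{-l}-1)$ and $h(1+s)=\sum_{l=1}^s(1-q^l)$. Markov's inequality then yields
\begin{align}
  P(n\le m-s)\le\frac\delta{e^{s\gamma\hbar}-1}\ ,\qquad
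  P(n\ge m+1+s)\le\frac\delta{s\,(1-e^{-\gamma\hbar})}\ .
\end{align}
At $\delta=0$ the distribution is unique:
\begin{align}\label{eq:twopoint}
  P(m+1)=\frac{1-e^{m\gamma\hbar}/d}{1-e^{-\gamma\hbar}}\ ,\qquad P(m)=1-P(m+1)\ .
\end{align}
In this limit no run undercuts $\gamma^{-1}\ln d$ by as much as $\hbar$, and the variance is at most $\hbar^2/4$ at every spin temperature. By comparison, the spinlabor of the VB protocol is a sum of independent steps \cite{CV2}. Its variance is $\hbar^2\sum_{n\ge1}q^n/(1+q^n)^2$, which grows as $\hbar/(2\gamma)$ at high spin temperature.

The distribution \eqref{eq:twopoint} remains the best choice if large costs are weighted more heavily. Let $\psi$ be any non-decreasing convex function. For all integers $n$,
\begin{align}
  \psi(n)\ge\psi(m)+(n-m)\,[\psi(m+1)-\psi(m)]\ ,
\end{align}
with equality at $n=m$ and $n=m+1$. Since $\ip n\ge n_*$ for every admissible distribution, \eq{eq:twopoint} minimises $\ip{\psi(n)}$ for all such $\psi$ simultaneously.

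\section{Discussion}\label{sec:discussion}

Landauer's bound and its extension by Barnett and Vaccaro describe a reservoir by its Lagrange multipliers alone. We have found that, for a large reservoir of identical units, one further number is needed: the spacing $a$ of the spectrum of $\sum_k\lambda_k\hat V_k$. It fixes the least cost of every change of state of the memory. For a single bit it adds the term $\chi_a(\ln2)$ to the bound, and enlarging the reservoir does not remove this term. With several conserved quantities the spacing depends on their arithmetic relationship. A unit consisting of a spin and a two-level atom with energy gap $E$ has $a=\gamma\hbar/u$ if $\gamma\hbar/\beta E=u/v$ in lowest terms, and $a=0$ if the ratio is irrational.

Our lower bounds hold however the protocol is carried out. The protocols that attain them act collectively on many reservoir units, and we have placed no limit on their duration or complexity. We have not determined how closely they can be imitated with a given physical coupling, such as the hyperfine interaction in a quantum dot. For any such scheme that starts with its spin reservoir in equilibrium, \eq{eq:main} gives the best performance that can be sought.

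\begin{thebibliography}{99}

\bibitem{Szilard} L. Szilard, Z. Phys. \textbf{53}, 840 (1929).

\bibitem{Landauer} R. Landauer, IBM J. Res. Dev. \textbf{5}, 183 (1961).

\bibitem{Bennett} C. H. Bennett, Int. J. Theor. Phys. \textbf{21}, 905 (1982).

\bibitem{Jaynes} E. T. Jaynes, Phys. Rev. \textbf{106}, 620 (1957).

\bibitem{VB} J. A. Vaccaro and S. M. Barnett, \emph{Information erasure without an energy cost}, Proc. R. Soc. A \textbf{467}, 1770 (2011).

\bibitem{BV} S. M. Barnett and J. A. Vaccaro, \emph{Beyond Landauer erasure}, Entropy \textbf{15}, 4956 (2013).

\bibitem{Chapter} T. Croucher, J. Wright, A. R. R. Carvalho, S. M. Barnett and J. A. Vaccaro, \emph{Information erasure}, arXiv:1803.08619 (2018).

\bibitem{CBV} T. Croucher, S. Bedkihal and J. A. Vaccaro, \emph{Discrete fluctuations in memory erasure without energy cost}, Phys. Rev. Lett. \textbf{118}, 060602 (2017).

\bibitem{LJR} M. Lostaglio, D. Jennings and T. Rudolph, \emph{Thermodynamic resource theories, non-commutativity and maximum entropy principles}, New J. Phys. \textbf{19}, 043008 (2017).

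\bibitem{CV1} T. Croucher and J. A. Vaccaro, \emph{Thermodynamics of memory erasure via a spin reservoir}, arXiv:2011.06438 (2020).

\bibitem{CV2} T. Croucher and J. A. Vaccaro, \emph{Memory erasure with finite-sized spin reservoir}, arXiv:2111.10930 (2021).

\bibitem{Guryanova} Y. Guryanova, S. Popescu, A. J. Short, R. Silva and P. Skrzypczyk, \emph{Thermodynamics of quantum systems with multiple conserved quantities}, Nat. Commun. \textbf{7}, 12049 (2016).

\bibitem{YH} N. Yunger Halpern, P. Faist, J. Oppenheim and A. Winter, Nat. Commun. \textbf{7}, 12051 (2016).

\bibitem{RW} D. Reeb and M. M. Wolf, \emph{An improved Landauer principle with finite-size corrections}, New J. Phys. \textbf{16}, 103011 (2014).

\bibitem{TSL} A. M. Timpanaro, J. P. Santos and G. T. Landi, \emph{Landauer's principle at zero temperature}, Phys. Rev. Lett. \textbf{124}, 240601 (2020).

\bibitem{LP} P. Lipka-Bartosik and M. Perarnau-Llobet, \emph{Minimizing dissipation via interacting environments: quadratic convergence to Landauer bound}, arXiv:2411.00944 (2024).

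\bibitem{AHJM} A. E. Allahverdyan, K. V. Hovhannisyan, D. Janzing and G. Mahler, \emph{Thermodynamic limits of dynamic cooling}, Phys. Rev. E \textbf{84}, 041109 (2011).

\bibitem{MMO} M. H. Mohammady, M. Mohseni and Y. Omar, \emph{Minimising the heat dissipation of quantum information erasure}, New J. Phys. \textbf{18}, 015011 (2016).

\bibitem{AMOP} \'A. M. Alhambra, L. Masanes, J. Oppenheim and C. Perry, \emph{Fluctuating work: from quantum thermodynamical identities to a second law equality}, Phys. Rev. X \textbf{6}, 041017 (2016).

\bibitem{Hoeffding} W. Hoeffding, J. Am. Stat. Assoc. \textbf{58}, 13 (1963).

\bibitem{CT} T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory}, 2nd ed. (Wiley, 2006).

\bibitem{BHORS} F. G. S. L. Brand\~ao, M. Horodecki, J. Oppenheim, J. M. Renes and R. W. Spekkens, Phys. Rev. Lett. \textbf{111}, 250404 (2013).

\bibitem{HS} U. Haagerup and E. St{\o}rmer, \emph{Equivalence of normal states on von Neumann algebras and the flow of weights}, Adv. Math. \textbf{83}, 180 (1990).

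\bibitem{Wright} J. S. S. T. Wright, T. Gould, A. R. R. Carvalho, S. Bedkihal and J. A. Vaccaro, \emph{Quantum heat engine operating between thermal and spin reservoirs}, Phys. Rev. A \textbf{97}, 052104 (2018).

\bibitem{Ions} A. R. R. Carvalho, L. J. McClelland, E. W. Streed and J. Vaccaro, \emph{Quantum spin-heat engine with trapped ions}, arXiv:2602.03057 (2026).

\end{thebibliography}

\end{document}
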